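\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{system}{System}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\div{{\rm div}}
\def\curl{{\rm curl}}
\def\eps{\varepsilon}
\def\loc{{\rm loc}}

\begin{document}

\title{A short proof of well-posedness by transport noise for\\ 2D logEuler and hypodissipative Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galeati and Luo proved that a rough transport noise makes the 2D logarithmically regularized Euler and hypodissipative Navier--Stokes equations well posed in law, for vorticity in $L^1_x\cap L^2_x$ with finite energy. We give a short proof of their theorem. It starts from a closed formula for the rate at which an isotropic planar noise removes kinetic energy, obtained by averaging an elementary function over a circle. One application of the Cauchy--Schwarz inequality then gives a stability estimate, which yields existence, uniqueness and continuous dependence. The solutions are strong and pathwise unique, and for logEuler the noise can be taken continuous in the whole range $\gamma>1/2$.
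\end{abstract}

\section{Introduction}

Let $\omega$ be the vorticity of an incompressible fluid on $\R^2$, with velocity $\curl^{-1}\omega$. The Euler equations determine $\omega$ uniquely when it is integrable and bounded \cite{Yud}. In the presence of a forcing, uniqueness fails for vorticity in $L^1_x\cap L^p_x$ with $p<\infty$ \cite{Vis}, and it can fail even after adding a fractional dissipation \cite{AC}. Galeati and Luo \cite{GL} obtained uniqueness in law for the two models below. In both, $W$ is a divergence free Gaussian field, Brownian in time, homogeneous and isotropic in space.

\begin{system}[2D logEuler]\label{sys:log}
For $\gamma>1/2$ and $T_\gamma=\log^{-\gamma}(e+|\nabla|)$,
\[
\d\omega+(T_\gamma\curl^{-1}\omega)\cdot\nabla\omega\,\d t+\circ\d W\cdot\nabla\omega=f\,\d t .
\]
\end{system}

\begin{system}[2D hypodissipative Navier--Stokes]\label{sys:hypo}
For $\beta\in(0,2)$ and $\Lambda=|\nabla|$,
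\[
\d\omega+(\curl^{-1}\omega)\cdot\nabla\omega\,\d t+\circ\d W\cdot\nabla\omega=(f-\Lambda^\beta\omega)\,\d t .
\]
\end{system}

The following statement contains their main result, \cite[Theorem 1.1]{GL}. Solutions are meant in the It\^o sense, as in \cite{GL}; see Definition \ref{def:sol}.

\begin{theorem}\label{thm:main}
Set $X=L^1_x\cap L^2_x\cap\dot H^{-1}_x$. For each of the two systems there is a noise $W$ such that the following hold for all deterministic $\omega_0\in X$ and $f\in L^1_tX$.
\begin{itemize}
\item[i)] There is a global solution, adapted to $W$. Its paths belong to $L^2_tX$ for System \ref{sys:log}, and to $L^2_t(X\cap H^{\beta/2}_x)$ for System \ref{sys:hypo}.
\item[ii)] Pathwise uniqueness and uniqueness in law hold among all solutions whose paths belong $\P$-a.s.\ to that space.
\item[iii)] The law of $\omega$ depends continuously on $(\omega_0,f)\in X\times L^1_tX$, for the weak convergence of measures. Paths may be given either of the norms $\sup_t\|\cdot\|_{\dot H^{-1}_x}$ and $\sup_t\|\cdot\|_{L^2_x}$.
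\item[iv)] For System \ref{sys:log}, $W$ has paths in $C^0_tC^0_\loc\subset C^0_tL^2_\loc$. For System \ref{sys:hypo}, it has paths in $C^0_tC^{\beta/2-\eps}_\loc$ for every $\eps>0$.
\end{itemize}
\end{theorem}

Points i)--iii) will be proved for a class of noises which includes the two used in \cite{GL}. For System \ref{sys:log}, continuity of the noise is asserted in \cite{GL} when $\gamma>3/4$. The noise chosen there is in fact discontinuous for $\gamma<1$ (Remark \ref{rem:sudakov}), so we use a slightly smoother one to obtain iv).

\subsection{Strategy of proof}

Both systems are instances of
\begin{equation}\label{eq:spde}
\d\omega+\div(\omega\,\cK\omega)\,\d t+\circ\d W\cdot\nabla\omega=(f-\nu\Lambda^\beta\omega)\,\d t,\qquad \cK=r(\nabla)\,\curl^{-1},
\end{equation}
where $r(\nabla)$ is the Fourier multiplier with symbol $r$. We estimate the difference $\delta$ of two solutions in $\dot H^{-1}_x$. If the noise has spectrum $g$, its contribution to the drift of $\|\delta\|^2_{\dot H^{-1}_x}$ is exactly $-\int m|\hat\delta|^2\,\d\xi$, where
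\begin{equation}\label{eq:m}
m(\xi)=\frac12\int_{|\eta|>|\xi|}g(\eta)\Big(1-\frac{|\xi|^2}{|\eta|^2}\Big)\,\d\eta .
\end{equation}
This is Lemma \ref{lem:flux}. The sign and the size of $m$ can be read off the formula, for logarithmic spectra as easily as for power laws. Lemma \ref{lem:nonlinear} shows that this term absorbs the nonlinearity, and Doob's inequality then gives a stability estimate, Proposition \ref{prop:stab}.

Uniqueness and continuity in $\dot H^{-1}_x$ follow at once. So does existence: viscous approximations are exact solutions of \eqref{eq:spde} with a slightly different forcing, and therefore form a Cauchy sequence. No stochastic flows, smoothing of the noise, tightness or Skorokhod representation are needed. A change of measure appears only in Section \ref{sec:norm}, to treat the second norm in iii), and there the shift is bounded.

\subsection{Relations with the existing literature}

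\emph{The Girsanov approach.} The proof in \cite{GL} develops a theory for the linear transport equation and constructs nonlinear solutions by stochastic compactness. It then transfers uniqueness from the former to the latter by a Girsanov theorem of Liptser--Shiryaev type. Section \ref{sec:norm} borrows from \cite{GL} the idea of moving a velocity field into the noise, and uses it as a generalized coupling in the sense of \cite{KS}. The other results of \cite{GL}, such as the linear theory in higher dimensions, are not discussed here.

\emph{The energy approach.} That rough transport noise is coercive in $\dot H^{-1}_x$, and that this gives pathwise uniqueness for 2D Euler, was discovered by Coghi and Maurelli \cite{CM}; see \cite{JL,BGM,GLP} for extensions. The work closest to this one is by Bagnara and Galeati \cite{BG}. They use the integration by parts \eqref{eq:ibp}, and they construct strong solutions as vanishing viscosity limits by means of a stability estimate. The general plan followed here is due to \cite{CM,BG}. Those two papers treat power-law spectra, and their uniqueness classes require a deterministic bound on $\|\omega_t\|_{L^p_x}$. Theorem \ref{thm:main} assumes only almost sure square integrability in time, and the logEuler nonlinearity lacks the cancellation of the Euler one.

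\emph{The coercivity estimate.} In \cite{CM} coercivity comes from an expansion of the covariance near the origin, and \cite{BG} imports it from there. Fourier integrals such as \eqref{eq:gamma} appear in \cite[Remark 3.5]{GL}, and are analysed asymptotically in \cite{GGM}. Our simplification is to evaluate the relevant one exactly. Angular averages of this kind are classical in closure theories of planar turbulence \cite{Kra}, but we have not seen \eqref{eq:m} used in the work on well-posedness. It replaces the expansions and the regularized Green kernels of \cite{CM,BG}, while Lemma \ref{lem:nonlinear} replaces their fractional product estimates.

\subsection{Notations and conventions}

We set $\hat\varphi(\xi)=(2\pi)^{-1}\int\varphi(x)e^{-ix\cdot\xi}\,\d x$, $\<\xi\>=(1+|\xi|^2)^{1/2}$ and $\xi^\perp=(-\xi_2,\xi_1)$. The symbol of $\curl^{-1}$ is $-i\xi^\perp/|\xi|^2$. We write $\|\cdot\|_p$ for the norm of $L^p_x$, and $\|\varphi\|_{-1}=\|\hat\varphi/|\xi|\|_2$ and $\<\cdot,\cdot\>_{-1}$ for the norm and scalar product of the Hilbert space $\dot H^{-1}_x$. Note that $\|\div\,G\|_{-1}\le\|G\|_2$. Intersections of spaces carry the sum of the norms.

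Time runs over an arbitrary finite interval $[0,T]$. Implicit constants may depend on $T$, $\gamma$, $\beta$, $\nu$ and the noise. The probability space $\Theta$ carries a filtration satisfying the usual conditions, and all processes are progressively measurable. To treat both systems together, we fix
\[
\begin{array}{lllll}
\text{System \ref{sys:log}:}&\nu=0,& r=w,& w=\log^{-\gamma}(e+|\xi|),& g_*=\<\xi\>^{-2}\log^{-2\gamma-1}(e+|\xi|);\\[3pt]
\text{System \ref{sys:hypo}:}&\nu>0,& r=1,& w=\<\xi\>^{-\beta/2},& g_*=\<\xi\>^{-2-\beta}.
\end{array}
\]
The weight $w$ is radially decreasing. For $|\xi|\le|\eta|$, the ratio $w(\xi)/w(\eta)$ is at most $(1+\log(|\eta|/|\xi|))^\gamma$ in the first case and $(|\eta|/|\xi|)^{\beta/2}$ in the second. Hence
\begin{equation}\label{eq:w}
\int_{|\xi|\le2|\eta|}w(\xi)^2\,\d\xi\lesssim|\eta|^2w(\eta)^2 .
\end{equation}

\section{Preliminaries}

\subsection{Structure of the noise}

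\begin{assumption}\label{ass:noise}
The covariance is $\E[W_t(x)\otimes W_s(y)]=(t\wedge s)Q(x-y)$, with
\[
Q(x)=\int_{\R^2}g(\eta)\,\frac{\eta^\perp\otimes\eta^\perp}{|\eta|^2}\,e^{i\eta\cdot x}\,\d\eta,
\]
where $g\in L^1\cap L^\infty$ is radial and $g\gtrsim g_*$.
\end{assumption}

The assumption is in force from now on. It is satisfied by $g=g_*$, and by the spectra of \cite[Theorems 4.8--4.9]{GL}, which are constant multiples of $g_*\log(e+|\xi|)$ and $g_*$ respectively. We have $Q(0)=2\kappa I$ with $\kappa=\|g\|_1/4$.

Given a real orthonormal basis $\{e_k\}$ of $L^2_x$, define
\begin{equation}\label{eq:sigma}
\sigma_k(x)=\int\sqrt{g(\eta)}\;\frac{i\eta^\perp}{|\eta|}\,\hat e_k(\eta)\,e^{i\eta\cdot x}\,\d\eta .
\end{equation}
These fields are real, bounded, continuous and divergence free. Parseval's identity gives $\sum_k\sigma_k(x)\otimes\sigma_k(y)=Q(x-y)$. Since $g>0$, they form an orthonormal basis of the Cameron--Martin space of $W_1$. Thus $W=\sum_k\sigma_kB^k$, where $B=(B^k)$ is a sequence of independent Brownian motions for the given filtration \cite[Chapters 2 and 4]{DZ}. We write
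\[
\d W\cdot\nabla\rho=\sum_k\div(\sigma_k\rho)\,\d B^k,\qquad A=\kappa\Delta-\nu\Lambda^\beta .
\]

\begin{lemma}\label{lem:flux}
Let $m$ be given by \eqref{eq:m}. Then $m\gtrsim w^2$, and for every $\rho\in L^2_x$
\begin{equation}\label{eq:flux}
\sum_k\|\div(\sigma_k\rho)\|_{-1}^2=2\kappa\|\rho\|_2^2-\int m(\xi)|\hat\rho(\xi)|^2\,\d\xi .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:sigma}, the Fourier transform of $\div(\sigma_k\rho)$ at $\xi$ equals
\[
-\int\sqrt{g(\eta)}\;\frac{\xi\cdot\eta^\perp}{|\eta|}\,\hat\rho(\xi-\eta)\,\hat e_k(\eta)\,\d\eta .
\]
Sum the squared moduli over $k$ by Parseval's identity, integrate against $|\xi|^{-2a}$, and shift $\xi$ by $\eta$. For $a\ge0$ this gives
\begin{equation}\label{eq:gamma}
\sum_k\|\div(\sigma_k\rho)\|_{\dot H^{-a}_x}^2=\int\Gamma_a(\xi)|\hat\rho(\xi)|^2\,\d\xi,\qquad
\Gamma_a(\xi)=\int g(\eta)\frac{|\xi|^2\sin^2\theta}{|\xi+\eta|^{2a}}\,\d\eta,
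\end{equation}
where $\theta$ is the angle between $\xi$ and $\eta$.

To compute $\Gamma_1$, put $t=|\eta|/|\xi|$. We claim that
\[
\frac1{2\pi}\int_0^{2\pi}\frac{\sin^2\theta}{|1+te^{i\theta}|^2}\,\d\theta=\frac12\min(1,t^{-2}),\qquad t\neq1 .
\]
For $t<1$, multiply the expansion
\[
\frac{t\sin\theta}{|1+te^{i\theta}|^2}=-{\rm Im}\,\frac1{1+te^{i\theta}}=t\sin\theta-t^2\sin2\theta+\cdots
\]
by $\sin\theta$ and average. For $t>1$, use $|1+te^{i\theta}|=t\,|1+t^{-1}e^{i\theta}|$. Since $g$ is radial, we obtain
\[
\Gamma_1(\xi)=\frac12\int g(\eta)\min\Big(1,\frac{|\xi|^2}{|\eta|^2}\Big)\,\d\eta=2\kappa-m(\xi),
\]
which is \eqref{eq:flux}. Finally, $m(\xi)\gtrsim\int_{|\eta|\ge2|\xi|}g_*\,\d\eta\gtrsim w(\xi)^2$ by integration in polar coordinates.
\end{proof}

\subsection{Solution concept}

Let $Y$ be the space with norm $\|\omega\|_Y=\|\omega\|_1+\|(r/w)\hat\omega\|_2$. Thus $Y=L^1_x\cap L^2_x$ for System \ref{sys:log} and $Y=L^1_x\cap H^{\beta/2}_x$ for System \ref{sys:hypo}. For $\eps\in(0,1]$, let $\cK_\eps$ be $\cK$ with its symbol restricted to $\eps<|\xi|<1/\eps$; in particular $\cK_1=0$. Then
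\begin{equation}\label{eq:K}
\|\cK\omega\|_\infty\lesssim\|\omega\|_Y,\qquad \|(\cK-\cK_\eps)\omega\|_4\lesssim\eps^{1/2}\|\omega\|_{L^1_x\cap L^2_x}.
\end{equation}
Both bounds follow from the Hausdorff--Young and H\"older inequalities, using $\|\hat\omega\|_\infty\le\|\omega\|_1$ at low frequencies. At high frequencies the first uses $\int_{|\xi|>1}w^2|\xi|^{-2}\,\d\xi<\infty$, which is where $\gamma>1/2$ enters. The second uses that $|\xi|^{-1}$ has norm of order $\eps^{1/2}$ in both $L^{4/3}(|\xi|\le\eps)$ and $L^4(|\xi|\ge1/\eps)$.

\begin{definition}\label{def:sol}
Let $\omega_0\in\dot H^{-1}_x$, and let $f$ be a process with paths in $L^1_t\dot H^{-1}_x$. A process $\omega$ with paths $\P$-a.s.\ in $L^2_tY$ is a solution to \eqref{eq:spde} if it starts from $\omega_0$ and
\begin{equation}\label{eq:ito}
\d\omega+\d W\cdot\nabla\omega=[A\omega-\div(\omega\,\cK\omega)+f]\,\d t
\end{equation}
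holds in integral form in $H^{-2}_x$, $\P$-a.s.\ for all $t$.
\end{definition}

All integrals are defined in $H^{-2}_x$, by \eqref{eq:flux} and \eqref{eq:K}. By density, it is equivalent to require that $\omega$ be weakly continuous and that \eqref{eq:ito} hold when tested against each $\varphi\in C^\infty_c$. Hence the solutions of \cite[Definition 2.18]{GL} in the classes of Theorem \ref{thm:main} satisfy Definition \ref{def:sol}, and those constructed below satisfy both definitions.

\section{The stability estimate}\label{sec:stab}

In this section $\tau\le T$ is a stopping time, and all processes and equations are considered on $[0,\tau]$. Initial data are deterministic.

\subsection{Energy balance}

\begin{lemma}\label{lem:energy}
Let $\delta$ have paths in $L^2_t(L^1_x\cap L^2_x)$ and solve
\[
\d\delta+\d W\cdot\nabla\delta=(A\delta+h)\,\d t,
\]
where $\delta_0\in\dot H^{-1}_x$ and $h$ has paths in $L^1_t\dot H^{-1}_x$. Then $\delta$ has continuous paths in $\dot H^{-1}_x$, and for a continuous local martingale $\cM$
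\begin{equation}\label{eq:energy}
\d\|\delta\|_{-1}^2+\int\big(m+2\nu|\xi|^{\beta-2}\big)|\hat\delta|^2\,\d\xi\,\d t=2\<h,\delta\>_{-1}\,\d t+\d\cM .
\end{equation}
\end{lemma}

\begin{proof}
By stopping, we may assume that $\int_0^\tau(\|\delta\|_2^2+\|h\|_{-1})\,\d t$ is bounded. Let $J_N$ be the projection on frequencies $|\xi|\le N$, and let $J$ be either $J_N$ or $J_{N'}-J_N$. Since $\hat\delta$ is bounded and $|\xi|^{\beta-1}\in L^2_\loc$, we have $JA\delta\in L^2_t\dot H^{-1}_x$. So $J\delta$ is an It\^o process in the Hilbert space $\dot H^{-1}_x$, and
\begin{equation}\label{eq:cut}
\begin{split}
\d\|J\delta\|_{-1}^2&+2\big(\kappa\|J\delta\|_2^2+\nu\|\Lambda^{\beta/2}J\delta\|_{-1}^2\big)\,\d t\\
&=\Big(2\<Jh,J\delta\>_{-1}+\sum_k\|J\div(\sigma_k\delta)\|_{-1}^2\Big)\d t-2\sum_k\<J\div(\sigma_k\delta),J\delta\>_{-1}\,\d B^k .
\end{split}
\end{equation}
Drop the nonnegative term on the left. The Burkholder--Davis--Gundy and Young inequalities give
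\[
\E\sup_{t\le\tau}\|J\delta_t\|_{-1}^2\lesssim\|J\delta_0\|_{-1}^2+\E\Big(\int_0^\tau\|Jh\|_{-1}\,\d t\Big)^2+\E\int_0^\tau\sum_k\|J\div(\sigma_k\delta)\|_{-1}^2\,\d t .
\]
For $J=J_{N'}-J_N$, the right-hand side vanishes as $N,N'\to\infty$, by \eqref{eq:flux} and dominated convergence. Therefore $J_N\delta\to\delta$ in $L^2(\Theta;C^0_t\dot H^{-1}_x)$. Now let $N\to\infty$ in \eqref{eq:cut} with $J=J_N$, and apply \eqref{eq:flux}.
\end{proof}

\subsection{The nonlinear term and the maximal inequality}

For $\delta=\omega^1-\omega^2$ we have $\omega^1\cK\omega^1-\omega^2\cK\omega^2=\delta\,\cK\omega^1+\omega^2\cK\delta$. In the next two statements, however, no relation between $\delta$ and the $\omega^i$ is assumed.

\begin{lemma}\label{lem:nonlinear}
For $\omega^1,\omega^2\in Y$ and $\delta\in Y\cap\dot H^{-1}_x$,
\[
\big|\<\div(\delta\,\cK\omega^1+\omega^2\cK\delta),\delta\>_{-1}\big|\lesssim\big(\|\omega^1\|_Y+\|\omega^2\|_Y\big)\,\|\delta\|_{-1}\,\|w\hat\delta\|_2 .
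\]
\end{lemma}

\begin{proof}
Set $b=\cK\omega^1$ and $v=\nabla(-\Delta)^{-1}\delta\in H^1_x$. The quantity to be estimated is $|\<\delta b,v\>+\<\omega^2\cK\delta,v\>|$. Since $\delta=-\div\,v$, $v$ is a gradient and $\div\,b=0$,
\begin{equation}\label{eq:ibp}
\<\delta b,v\>=\int v\cdot\nabla(b\cdot v)\,\d x=\int\Big(v\cdot(Db)v+\tfrac12b\cdot\nabla|v|^2\Big)\d x=\int v\cdot(Db)v\,\d x .
\end{equation}
This computation is justified by density, because $b\in L^\infty_x$ and $Db\in L^2_x$.

Put $V=|\hat v|=|\hat\delta|/|\xi|$ and $H=(r/w)(|\hat\omega^1|+|\hat\omega^2|)$, so that $|\widehat{Db}|\le wH$. For System \ref{sys:hypo}, $\cK\delta=-v^\perp$ and the term $\<\omega^2\cK\delta,v\>$ vanishes. For System \ref{sys:log}, $|\widehat{\cK\delta}|=wV$ and $|\hat\omega^2|\le H$. In both cases, by Parseval's identity, it suffices to estimate
\[
I=\iint\big(w(\xi)+w(\xi+\eta)\big)V(\xi)V(\eta)H(\xi+\eta)\,\d\xi\,\d\eta .
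\]
As $w$ is decreasing, exchanging $\xi$ and $\eta$ shows that the region $|\xi|\le|\eta|$ contributes at least half of $I$. On that region we apply the Cauchy--Schwarz inequality, with $V(\xi)H(\xi+\eta)$ as one factor:
\[
I\le2\|V\|_2\|H\|_2\Big(\int V(\eta)^2\int_{|\xi|\le|\eta|}\big(w(\xi)+w(\xi+\eta)\big)^2\,\d\xi\,\d\eta\Big)^{1/2}.
\]
By \eqref{eq:w} the inner integral is $\lesssim|\eta|^2w(\eta)^2$. Hence the last factor is $\lesssim\|w\hat\delta\|_2$.
\end{proof}

\begin{proposition}\label{prop:stab}
Let $\delta,\omega^1,\omega^2$ have paths in $L^2_tY$, and suppose that
\begin{equation}\label{eq:diff}
\d\delta+\d W\cdot\nabla\delta=[A\delta-\div(\delta\,\cK\omega^1+\omega^2\cK\delta)+q]\,\d t .
\end{equation}
Let $\lambda>0$ be a constant such that $\|\delta_0\|_{-1}+\int_0^\tau\|q\|_{-1}\,\d t\le\lambda$ $\P$-a.s. Then for all $L>0$
\[
\P\bigg(\sup_{t\le\tau}\|\delta_t\|_{-1}>L\lambda\,\exp\Big(C\int_0^\tau\big(\|\omega^1\|_Y^2+\|\omega^2\|_Y^2\big)\,\d t\Big)\bigg)\le\frac6{L^2},
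\]
where $C$ depends only on $\gamma$, $\beta$ and $g$.
\end{proposition}

\begin{proof}
By \eqref{eq:K}, the process $h=q-\div(\delta\,\cK\omega^1+\omega^2\cK\delta)$ has paths in $L^1_t\dot H^{-1}_x$, so Lemma \ref{lem:energy} applies. Lemma \ref{lem:nonlinear}, the bound $m\gtrsim w^2$ and Young's inequality give
\[
2\<h,\delta\>_{-1}\le\int m|\hat\delta|^2\,\d\xi+\alpha\,\big(\|\delta\|_{-1}^2+\lambda^2\big),\qquad
\alpha=2C\big(\|\omega^1\|_Y^2+\|\omega^2\|_Y^2\big)+\frac{\|q\|_{-1}}\lambda .
\]
By \eqref{eq:energy}, $Z_t=e^{-\int_0^t\alpha}(\|\delta_t\|_{-1}^2+\lambda^2)$ is then a nonnegative local supermartingale, with $Z_0\le2\lambda^2$. Since $\int_0^\tau\|q\|_{-1}\,\d t\le\lambda$, the event in the statement implies $\sup_tZ_t>L^2\lambda^2/e$. By Doob's inequality, this has probability at most $2e/L^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

For a pair of deterministic data, write $\|(\omega_0,f)\|=\|\omega_0\|_X+\int_0^T\|f\|_X\,\d t$. Let $f^\eps_t$ be $f_t$ if $\|f_t\|_X\le1/\eps$, and $0$ otherwise. Then $f^\eps\to f$ in $L^1_tX$.

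\subsection{A priori estimates for a parabolic equation}

We use the linear case of the Krylov--Rozovskii theorem \cite[Theorems 4.2.4--4.2.5]{LR}. Let $\mathcal A_t:H^1_x\to H^{-1}_x$ and $\mathcal B:H^1_x\to\ell^2(L^2_x)$ be uniformly bounded linear operators, with $\mathcal A$ progressively measurable, such that for some $c>0$
\[
2\<\mathcal A_t\varphi,\varphi\>+\|\mathcal B\varphi\|^2\le-c\|\varphi\|_{H^1_x}^2+C\|\varphi\|_2^2 .
\]
Let $\rho_0\in L^2_x$ and $F\in L^2(\Theta\times[0,T];H^{-1}_x)$. Then $\d\rho=(\mathcal A\rho+F)\,\d t+\mathcal B\rho\,\d B$ has a unique solution in $L^2(\Theta;C^0_tL^2_x\cap L^2_tH^1_x)$, and It\^o's formula holds for $\|\rho\|_2^2$.

\begin{lemma}\label{lem:parabolic}
Let $\eps\in(0,1)$ and $\|(\rho_0,f)\|\le M$. Let $b$ be a divergence free process with $\|b_t\|_4$ bounded by a constant. Then
\begin{equation}\label{eq:parabolic}
\d\rho+\d W\cdot\nabla\rho=[A\rho+\eps\Delta\rho-\div(\rho b)+f^\eps]\,\d t
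\end{equation}
has a unique solution in $L^2(\Theta;C^0_tL^2_x\cap L^2_tH^1_x)$ starting from $\rho_0$, and $\P$-a.s.
\begin{equation}\label{eq:bounds}
\sup_t\|\rho_t\|_{L^1_x\cap L^2_x}\le M,\qquad\int_0^T\big(\|\rho\|_Y^2+\eps\|\nabla\rho\|_2^2\big)\,\d t\lesssim M^2 .
\end{equation}
The implicit constant does not depend on $\eps$ or $b$.
\end{lemma}

\begin{proof}
For $\varphi\in H^1_x$ we have $\|\varphi b\|_2\lesssim\|b\|_4\|\varphi\|_{H^1_x}$, and
\[
\sum_k|\sigma_k\cdot\nabla\varphi|^2=2\kappa|\nabla\varphi|^2,\qquad\<b\cdot\nabla\varphi,\varphi\>=\<\sigma_k\cdot\nabla\varphi,\varphi\>=0 .
\]
So the theorem just quoted applies, and It\^o's formula has no martingale term:
\begin{equation}\label{eq:L2}
\|\rho_t\|_2^2+2\int_0^t\big(\eps\|\nabla\rho\|_2^2+\nu\|\Lambda^{\beta/2}\rho\|_2^2\big)\,\d s=\|\rho_0\|_2^2+2\int_0^t\<f^\eps,\rho\>\,\d s .
\end{equation}
It follows that the left-hand side is at most $(\|\rho_0\|_2+\int_0^T\|f\|_2\,\d s)^2$.

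For the $L^1_x$ bound, let $\Phi(z)=\sqrt{a^2+z^2}-a$ with $a>0$, and apply It\^o's formula to $\int\Phi(\rho)\,\d x$. This is justified by mollifying in $x$, because $\Phi''$ is bounded and $\rho\in L^2_tH^1_x$; see also \cite{Kry}. The transport terms vanish, since $b$ and $\sigma_k$ are divergence free. The It\^o correction cancels the contribution of $\kappa\Delta\rho$. What remains is
\[
\frac{\d}{\d t}\int\Phi(\rho)\,\d x=-\eps\int\Phi''(\rho)|\nabla\rho|^2\,\d x-\nu\<\Lambda^\beta\rho,\Phi'(\rho)\>+\<f^\eps,\Phi'(\rho)\>\le\|f\|_1 .
\]
Here $\<\Lambda^\beta\rho,\Phi'(\rho)\>\ge0$, as it is a positive multiple of
\[
\iint\frac{(\rho(x)-\rho(y))\,(\Phi'(\rho(x))-\Phi'(\rho(y)))}{|x-y|^{2+\beta}}\,\d x\,\d y .
\]
Letting $a\to0$ gives $\|\rho_t\|_1\le\|\rho_0\|_1+\int_0^t\|f\|_1\,\d s$, and \eqref{eq:bounds} follows.
\end{proof}

\subsection{Strong existence, uniqueness and stability}

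\begin{theorem}\label{thm:strong}
Let $\|(\omega_0,f)\|\le M$. Then \eqref{eq:spde} has a solution adapted to $W$, with paths in $C^0_t\dot H^{-1}_x$, such that $\P$-a.s.
\begin{equation}\label{eq:solbounds}
\sup_t\|\omega_t\|_{L^1_x\cap L^2_x}\le M,\qquad\int_0^T\|\omega\|_Y^2\,\d t\lesssim M^2 .
\end{equation}
Pathwise uniqueness and uniqueness in law hold among all solutions in the sense of Definition \ref{def:sol}. If $(\omega^n_0,f^n)\to(\omega_0,f)$ in $X\times L^1_tX$, then $\omega^n\to\omega$ in probability in $C^0_t\dot H^{-1}_x$.
\end{theorem}

\begin{proof}
In the first three steps we work with the filtration generated by $B$.

\emph{Step 1: Approximations.} Fix $\eps\in(0,1)$, and note that $\cK_\eps$ is bounded from $L^2_x$ to $L^2_x\cap L^\infty_x$. Set $\rho^0=0$, and let $\rho^{n+1}$ solve \eqref{eq:parabolic} with $b=\cK_\eps\rho^n$ and initial datum $\omega_0$. For $n\ge1$, the difference $\delta^n=\rho^{n+1}-\rho^n$ solves the same equation with zero initial datum and forcing $-\div(\rho^n\cK_\eps\delta^{n-1})$. By \eqref{eq:L2} for this forcing and Young's inequality,
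\[
\|\delta^n_t\|_2^2+\eps\int_0^t\|\nabla\delta^n\|_2^2\,\d s\le C_\eps M^2\int_0^t\|\delta^{n-1}\|_2^2\,\d s .
\]
Iterating, $\rho^n$ converges in $L^\infty(\Theta;C^0_tL^2_x\cap L^2_tH^1_x)$. The limit $\omega^\eps$ solves \eqref{eq:parabolic} with $b=\cK_\eps\omega^\eps$, and satisfies \eqref{eq:bounds}.

\emph{Step 2: The Cauchy property.} The process $\omega^\eps$ is a solution to \eqref{eq:spde} with forcing $f+q^\eps$, where
\[
q^\eps=(f^\eps-f)+\eps\Delta\omega^\eps+\div\big(\omega^\eps(\cK-\cK_\eps)\omega^\eps\big).
\]
By \eqref{eq:K} and Ladyzhenskaya's inequality $\|\varphi\|_4^2\lesssim\|\varphi\|_2\|\nabla\varphi\|_2$,
\[
\|q^\eps\|_{-1}\lesssim\|f^\eps-f\|_{-1}+\eps\|\nabla\omega^\eps\|_2+\eps^{1/2}M^{3/2}\|\nabla\omega^\eps\|_2^{1/2}.
\]
By \eqref{eq:bounds}, the time integrals of the last two terms are $\lesssim\eps^{1/2}M$ and $\lesssim\eps^{1/4}M^2$. Hence $\int_0^T\|q^\eps\|_{-1}\,\d t\le\lambda_\eps$ for some constants $\lambda_\eps\to0$.

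Each $\omega^\eps$ has paths in $C^0_t\dot H^{-1}_x$ by Lemma \ref{lem:energy}. Apply Proposition \ref{prop:stab} to $\delta=\omega^\eps-\omega^{\eps'}$ with $\lambda=\lambda_\eps+\lambda_{\eps'}$. The exponential factor is bounded by a constant, thanks to \eqref{eq:bounds}. So $\omega^\eps$ is Cauchy in probability in $C^0_t\dot H^{-1}_x$; call the limit $\omega$.

\emph{Step 3: Passage to the limit.} Along a subsequence the convergence is almost sure. Then, for every $t$, $\omega^\eps_t\to\omega_t$ weakly in $L^2_x$ and $\cK\omega^\eps_t\to\cK\omega_t$ strongly in $L^2_x$. The bounds \eqref{eq:solbounds} follow by lower semicontinuity.

Test the equation for $\omega^\eps$ against $\varphi\in C^\infty_c$. The Lebesgue integrals converge by dominated convergence, since $\|\omega^\eps\cK\omega^\eps\|_{4/3}\lesssim M^2$ by \eqref{eq:K}. For the stochastic integrals, each term of the series $\sum_k\<\omega^\eps-\omega,\sigma_k\cdot\nabla\varphi\>^2$ tends to zero and is bounded by the summable sequence $4M^2\|\sigma_k\cdot\nabla\varphi\|_2^2$. They therefore converge by It\^o's isometry, and $\omega$ is a solution.

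\emph{Step 4: Uniqueness and stability.} The difference of two solutions with the same data and noise satisfies \eqref{eq:diff} with $\delta_0=0$ and $q=0$. Proposition \ref{prop:stab} applies with every $\lambda>0$. Letting $\lambda\to0$ and then $L\to\infty$ gives pathwise uniqueness.

Carried out on the canonical space, Steps 1--3 produce a solution $\Psi(B)$, with $\Psi$ measurable. This is a solution on any other filtered space too, because the stochastic integrals are limits of the same Riemann sums. By pathwise uniqueness every solution equals $\Psi(B)$, so its law is determined.

The last assertion follows from Proposition \ref{prop:stab} and \eqref{eq:solbounds}, with $\delta=\omega^n-\omega$ and $q=f^n-f$.
\end{proof}

By uniqueness, the solutions for different $T$ are consistent and define a global solution. Theorem \ref{thm:strong} thus proves points i) and ii) of Theorem \ref{thm:main}, and point iii) for the norm of $C^0_t\dot H^{-1}_x$. Point iv) is Lemma \ref{lem:reg}, for the choice $g=g_*$.

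\subsection{Weak stability for the enstrophy norm}\label{sec:norm}

In \cite[Section 4.2]{GL}, laws are considered on the space of weakly continuous $L^2_x$-valued paths, with the norm $\sup_t\|\cdot\|_2$. The next statement gives point iii) in this sense, and so completes the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:norm}
Let $F$ be a bounded measurable function of the path, continuous for the norm $\sup_t\|\cdot\|_2$. If $(\omega^n_0,f^n)\to(\omega_0,f)$ in $X\times L^1_tX$, then $\E F(\omega^n)\to\E F(\omega)$.
\end{proposition}

\begin{proof}
Choose positive $\lambda_n\to0$ with $\|(\omega^n_0-\omega_0,f^n-f)\|\le\lambda_n$. We let the velocity $\cK\omega$ transport the difference of the data, and correct the resulting error by a small shift of the noise.

\emph{Step 1: Transport of the difference.} Let $\zeta^{n,\eps}$ be given by Lemma \ref{lem:parabolic}, with $b=\cK\omega$ and data $(\omega^n_0-\omega_0,f^n-f)$; this $b$ is admissible by \eqref{eq:K} and \eqref{eq:solbounds}. It solves the linear equation \eqref{eq:diff} with $(\omega^1,\omega^2)=(\omega,0)$ and $q=(f^n-f)^\eps+\eps\Delta\zeta^{n,\eps}$. Exactly as in Steps 2--3 above, it converges as $\eps\to0$ to a solution $\zeta^n$ of \eqref{eq:diff} with $q=f^n-f$, and
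\begin{equation}\label{eq:zeta}
\sup_t\|\zeta^n_t\|_2\le\lambda_n,\qquad\int_0^T\|\zeta^n\|_Y^2\,\d t\lesssim\lambda_n^2,\qquad\sup_t\|\zeta^n_t\|_{-1}\to0\ \text{ in probability}.
\end{equation}
The last property is Proposition \ref{prop:stab} applied to $\zeta^n$.

\emph{Step 2: The shift is small.} By \eqref{eq:sigma}, we can write $\cK\zeta^n=\sum_kh^n_k\sigma_k$ with
\[
|h^n|_{\ell^2}^2=(2\pi)^{-2}\int\frac{r^2}{|\xi|^2g}\,|\hat\zeta^n|^2\,\d\xi,
\]
whenever this integral is finite. We claim that $\int_0^T|h^n|_{\ell^2}^2\,\d t\to0$ in probability. For System \ref{sys:hypo} the weight $r^2/(|\xi|^2g)$ is $\lesssim|\xi|^{-2}+|\xi|^\beta$, and the claim follows from \eqref{eq:zeta}.

For System \ref{sys:log} the weight is $\lesssim|\xi|^{-2}+|\xi|\,m(\xi)$, and we need to control the second term. In \eqref{eq:gamma} we have $\Gamma_0=2\kappa|\xi|^2$ and $\Gamma_1=2\kappa-m$, so the Cauchy--Schwarz inequality gives
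\[
\Gamma_{1/2}\le(\Gamma_0\Gamma_1)^{1/2}\le|\xi|\,(2\kappa-m/2).
\]
Apply It\^o's formula to $\|\Lambda^{-1/2}J_N\zeta\|_2^2$ for $\zeta=\zeta^{n,\eps}\in L^2(\Theta;L^2_tH^1_x)$, take expectations, and let $N\to\infty$. We find
\[
\frac12\,\E\int_0^T\!\!\int|\xi|\,m\,|\hat\zeta|^2\,\d\xi\,\d t\le\|\zeta_0\|_{-1}\|\zeta_0\|_2+2\,\E\int_0^T\big(\|\cK\omega\|_\infty\|\zeta\|_2^2+\|f^n-f\|_{-1}\|\zeta\|_2\big)\,\d t .
\]
By \eqref{eq:K}, \eqref{eq:bounds} and \eqref{eq:solbounds}, the right-hand side is $\lesssim(1+\|(\omega_0,f)\|)\lambda_n^2$. Fatou's lemma transfers this bound to $\zeta^n$, which proves the claim.

\emph{Step 3: Change of measure.} Let $\tau_n=T\wedge\inf\{t:\int_0^t|h^n|_{\ell^2}^2\,\d s\ge1\}$, and set
\[
\tilde B^n=B-\int_0^{\cdot\wedge\tau_n}h^n\,\d s,\qquad D_n=\exp\Big(\int_0^{\tau_n}h^n\cdot\d B-\frac12\int_0^{\tau_n}|h^n|_{\ell^2}^2\,\d s\Big).
\]
Novikov's condition holds trivially. By Girsanov's theorem \cite[Theorem 10.14]{DZ}, $\E D_n=1$ and $\tilde B^n$ is a sequence of independent Brownian motions under $D_n\P$. By Step 2, $\P(\tau_n<T)\to0$ and $D_n\to1$ in probability, hence in $L^1(\Theta)$.

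The process $\omega+\zeta^n$ has data $(\omega^n_0,f^n)$ and is transported by the velocity
\[
\cK\omega=\cK(\omega+\zeta^n)-\sum_kh^n_k\sigma_k .
\]
On $[0,\tau_n]$ it therefore solves \eqref{eq:ito} driven by $\tilde B^n$. By Proposition \ref{prop:stab}, it coincides there with the solution $\tilde\omega^n$ driven by $\tilde B^n$ with the same data. Uniqueness in law gives $\E F(\omega^n)=\E[D_nF(\tilde\omega^n)]$, and so
\[
|\E F(\omega^n)-\E F(\omega)|\le\sup|F|\,\big(\E|D_n-1|+2\P(\tau_n<T)\big)+\E|F(\omega+\zeta^n)-F(\omega)| .
\]
The right-hand side tends to zero, by \eqref{eq:zeta} and dominated convergence.
\end{proof}

\appendix

\section{Pathwise regularity of the noise}

\begin{lemma}\label{lem:reg}
For $g=g_*$, the noise has a version satisfying point iv) of Theorem \ref{thm:main}.
\end{lemma}

\begin{proof}
With $z=x-y$,
\[
\E|W_1(x)-W_1(y)|^2=2\int g(\eta)(1-\cos\eta\cdot z)\,\d\eta\lesssim\int g(\eta)\min(1,|\eta|^2|z|^2)\,\d\eta .
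\]
For System \ref{sys:hypo} this is $\lesssim|z|^\beta$. As $W_1$ is Gaussian, Kolmogorov's criterion shows that it is locally H\"older continuous of every order below $\beta/2$.

For System \ref{sys:log}, splitting the integral at $|\eta|=|z|^{-1/2}$ gives the bound $|\log|z||^{-2\gamma}$ for small $z$. A centered Gaussian field on a compact subset of $\R^d$ has a continuous version if its increments have variance $O(|\log|z||^{-a})$ for some $a>1$ \cite[Theorem 1.4.1]{AT}. This applies with $a=2\gamma$.

Thus, on any closed ball, $W_1$ is a Gaussian variable in a separable Banach space $E$, namely $C^0$ or the closure of the smooth functions in $C^{\beta/2-\eps}$. By scaling and Fernique's theorem, $\E\|W_t-W_s\|_E^4=|t-s|^2\,\E\|W_1\|_E^4<\infty$. Kolmogorov's criterion then gives continuous $E$-valued paths.
\end{proof}

\begin{remark}\label{rem:sudakov}
For the spectrum $g=\<\xi\>^{-2}\log^{-2\gamma}(e+|\xi|)$ used in \cite{GL}, the increments of each component of $W_1$ have variance $\gtrsim|\log|z||^{1-2\gamma}$ for small $z$. On a grid of mesh $1/N$ in a small square, Sudakov's minoration \cite[Theorem 3.18]{LT} bounds the expected maximum from below by a multiple of $(\log N)^{1-\gamma}$. So this noise has no continuous version when $\gamma<1$, contrary to \cite[Proposition 2.5-b)]{GL}. The discrepancy comes from \cite[Corollary C.3]{GL}, where $p$ should bound the standard deviation of the increments rather than their variance. The extra logarithm in $g_*$ restores the claim.
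\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{AT} R.~J. Adler, J.~E. Taylor, \emph{Random Fields and Geometry}, Springer, 2007.

\bibitem{AC} D. Albritton, M. Colombo, Non-uniqueness of Leray solutions to the hypodissipative Navier--Stokes equations in two dimensions, \emph{Comm. Math. Phys.} 402 (2023).

\bibitem{BG} M. Bagnara, L. Galeati, Refined uniqueness results for 2D Euler and gSQG with rough Kraichnan noise, arXiv:2601.05982.

\bibitem{BGM} M. Bagnara, L. Galeati, M. Maurelli, Regularization by rough Kraichnan noise for the generalised SQG equations, arXiv:2405.12181.

\bibitem{CM} M. Coghi, M. Maurelli, Existence and uniqueness by Kraichnan noise for 2D Euler equations with unbounded vorticity, \emph{Nonlinearity} 39 (2026); arXiv:2308.03216.

\bibitem{DZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

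\bibitem{GGM} L. Galeati, F. Grotto, M. Maurelli, Anomalous regularization in Kraichnan's passive scalar model, arXiv:2407.16668.

\bibitem{GL} L. Galeati, D. Luo, Weak well-posedness by transport noise for a class of 2D fluid dynamics equations, arXiv:2305.08761. All references are to the arXiv text.

\bibitem{GLP} L. Galeati, E. Luongo, U. Pappalettera, Anomalous properties of 2D active scalars perturbed by rough transport noise, arXiv:2609.25897.

\bibitem{JL} S. Jiao, D. Luo, On the pathwise uniqueness of stochastic 2D Euler equations with Kraichnan noise and $L^p$-data, arXiv:2406.07167.

\bibitem{Kra} R.~H. Kraichnan, Eddy viscosity in two and three dimensions, \emph{J. Atmos. Sci.} 33 (1976).

\bibitem{Kry} N.~V. Krylov, A relatively short proof of It\^o's formula for SPDEs and its applications, \emph{Stoch. PDE: Anal. Comp.} 1 (2013).

\bibitem{KS} A. Kulik, M. Scheutzow, Well-posedness, stability, and sensitivities for stochastic delay equations: a generalized coupling approach, arXiv:1808.06050.

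\bibitem{LT} M. Ledoux, M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{LR} W. Liu, M. R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.

\bibitem{Vis} M. Vishik, Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid, Parts I and II, arXiv:1805.09426 and arXiv:1805.09440.

\bibitem{Yud} V.~I. Yudovich, Non-stationary flow of an ideal incompressible liquid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963).

\end{thebibliography}

\end{document}
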